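\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gL}{\varLambda}
\newcommand{\gO}{\varOmega}
\newcommand{\gP}{\varPhi}
\newcommand{\gX}{\varXi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cc}{C_{\mathsf{c}}(\RR^d)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\exend}{\hfill $\Diamond$}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Diffraction of random clusters]
{Diffraction of random clusters: \\[1.5mm]
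A short proof via variance bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The formula of Baake, Birkner and Moody for the diffraction of a
  point set decorated with independent random measures is given a
  short proof, both for fixed sets and for ergodic point processes.
  The proof rests on estimating the effect of deleting a single
  cluster. For fixed sets, it also shows that neither finite local
  complexity nor the passage to a subsequence is needed.
\end{abstract}

\maketitle

\section{Introduction}

The atoms of a real crystal or quasicrystal may be displaced, missing
or replaced by others. One model for all these defects attaches an
independent copy of a finite random measure $\gO$, called a
\emph{cluster}, to each point of an ideal structure. The diffraction
is then expected to be multiplied by $\lvert\EE\widehat{\gO}\rvert^2$
and to acquire a diffuse background proportional to the variance of
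$\widehat{\gO}$. In Hof's framework \cite{Hof}, the task is to show
that this happens for almost every single realisation.

Random displacements were treated by Hof \cite{Hof2}, and random
weights by Baake and Moody \cite{BM}. The general formula is the
central result of Baake, Birkner and Moody \cite{BBM}, who prove it in
two settings by different methods. For a fixed set of finite local
complexity (FLC), they compare two kinds of approximants, split the
set into chains along each difference vector, apply a strong law to
the even and the odd links, and finally control the distant difference
vectors. This gives convergence along a subsequence. For an ergodic
point process, they use Palm theory, a further ergodic theorem for
signed measures, and a cut-off argument for ergodicity; complex
clusters were added in \cite{BBG}. Recently, Antezana and Scazzola
\cite{AS} removed the FLC condition and the subsequence for averages
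over balls, provided the total variation of the clusters is uniformly
bounded. Their proof goes through boundary crossing estimates and a
strong law for pair sums. They also treat weighted centres and
convergence of tempered distributions, which we do not consider.

Our aim is to show that one elementary estimate does the main work in
both settings. By the Efron--Stein inequality, a variance is bounded
by the sum of the mean square effects of deleting one cluster. These
effects can be summed with second moments alone, however far the
clusters reach, so that no chains, cut-offs or Palm distributions are
required. We obtain
\begin{itemize}
\item[(i)] the formula for a fixed set, which contains
  \cite[Thm.~2]{BBM} (Sec.~\ref{sec:fixed}, Theorem~\ref{thm:fixed});
\item[(ii)] the formula for an ergodic centre process, together with
  the ergodicity of the cluster process, which contains
  \cite[Thm.~4 and Cors.~1 and 2]{BBM} (Sec.~\ref{sec:ergodic},
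  Theorem~\ref{thm:ergodic}).
\end{itemize}
An appendix, which is not needed for these results, removes the
subsequence from (i) without any further assumption.

Concentration estimates were brought into diffraction theory by
K\"ulske \cite{K1,K2}, who studied finite samples of point scatterers.
The separate treatment of the diagonal of a pair sum is familiar from
$U$-statistics. Other borrowed ideas are credited where they occur.
No result of \cite{BBM} is used in the proofs.

\section{Some preliminaries on measures and variances}
\label{sec:prelim}

Let $\lambda$ be Lebesgue measure on $\RR^d$, and $B_r$ the open ball
of radius $r$ around $0$. Measures and test functions may be complex.
For finite measures, we write $\|\mu\| = \lvert\mu\rvert(\RR^d)$,
$\widehat{\mu}(k) = \int e^{-2\pi i kx}\dd\mu(x)$ and
\[
   (\mu*\widetilde{\nu})(f) \, = \iint f(u-v)\dd\mu(u)\dd\overline{\nu}(v).
\]
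Spaces of measures carry the $\sigma$-algebra generated by the maps
$\mu\mapsto\mu(f)$ with $f\in\Cc$. A measure $\mu$ is \emph{translation
bounded} if $\sup_t \lvert\mu\rvert(t+B_1)<\infty$.

Throughout, $\gO$ is a finite random measure, and
\[
   N := \|\gO\|, \qquad m := \EE\,\gO, \qquad
   \text{with the sole assumption}\quad \EE N^2<\infty .
\]
Suppose that the centres have density $\rho$ and autocorrelation
$\gamma_0$, a translation bounded, positive definite measure. The
autocorrelation of the decorated structure will turn out to be
\begin{equation}\label{eq:gamma}
   \gamma \, := \, m*\widetilde{m}*(\gamma_0-\rho\,\delta_0)
   \, + \, \rho\;\EE(\gO*\widetilde{\gO}).
\end{equation}
As $m$ and $\EE(\gO*\widetilde{\gO})$ are finite, $\gamma$ is
translation bounded. Moreover, $\widehat{\gamma_0}$ is a positive
measure, and the convolution theorem for a finite factor
\cite[Sec.~4]{BF} gives
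\begin{equation}\label{eq:diff}
   \widehat{\gamma} \, = \, \lvert\widehat{m}\rvert^2\,\widehat{\gamma_0}
   \, + \, \rho\,\bigl(\EE\lvert\widehat{\gO}\rvert^2
   -\lvert\widehat{m}\rvert^2\bigr)\,\lambda .
\end{equation}
This measure is positive, so $\gamma$ is positive definite. It thus
only remains to prove convergence to $\gamma$.

A superscript $+$ will indicate that each cluster has been replaced by
its total variation measure. Since $\lvert\gO\rvert$ satisfies our
assumption, whatever we prove also holds for these objects. This
provides the majorants for the following standard reduction.

\begin{lemma}\label{lem:vague}
  There is a countable set $\cD\subset\Cc$ with the following property.
  If\/ $\nu$, $\nu_n$ and $\nu_n^+\ge\lvert\nu_n\rvert$ are locally finite
  measures with $\nu_n(f)\to\nu(f)$ and\/
  $\sup_n\lvert\nu_n^+(f)\rvert<\infty$ for all $f\in\cD$, then
  $\nu_n\to\nu$ vaguely.
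\end{lemma}

\begin{proof}
  For each $k\in\NN$, let $\cD$ contain a function $f\ge\one_{B_k}$ and
  a uniformly dense sequence of test functions supported in $B_k$. The
  former gives $\sup_n\lvert\nu_n\rvert(B_k)<\infty$, so convergence
  extends from the latter to all test functions supported in $B_k$.
\end{proof}

Our main tool is the Efron--Stein inequality \cite{ES,St}. As we need
it for countably many variables, we include the usual martingale
proof; compare \cite[Sec.~3.1]{BLM}.

\begin{lemma}\label{lem:ES}
  Let $F,F_1,F_2,\dots$ be integrable functions of independent random
  variables $\gO_1,\gO_2,\dots$, where $F_j$ does not depend on $\gO_j$.
  Then,
\[
   \Var F \, := \, \EE\lvert F-\EE F\rvert^2
   \, \le \, \sum_j \EE\lvert F-F_j\rvert^2 .
\]
\end{lemma}

\begin{proof}
  Assume that the sum is finite, and let $\EE_j$ be the conditional
  expectation given $\gO_1,\dots,\gO_j$. By independence,
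  $\EE_jF_j=\EE_{j-1}F_j$. The increments of the martingale $\EE_jF$
  thus equal $(\EE_j-\EE_{j-1})(F-F_j)$. They are orthogonal, with
  $L^2$-norms at most $\|F-F_j\|_2$. Since $\EE_jF\to F$ almost surely,
  Fatou's lemma gives the claim.
\end{proof}

\section{Fixed point sets: Direct approach}
\label{sec:fixed}

Let $\cA=(A_n)_{n\in\NN}$ be an increasing sequence of non-empty,
bounded, open sets with union $\RR^d$, and put $V_n=\lambda(A_n)$. Let
$\partial^rA_n$ be the set of points at distance at most $r$ from
$\partial A_n$. We assume the \emph{van Hove property}, which is that
$\lambda(\partial^rA_n)=o(V_n)$ for each $r>0$.\footnote{In \cite{BBM},
this is phrased via the closures of the $A_n$, which is the same when
$\partial A_n=\partial\overline{A_n}$. Some such convention is implicit
there, as one could otherwise remove points of $\gL$ from $A_n$ without
changing the closure.}

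Let $\gL\subset\RR^d$ be a point set whose Dirac comb $\delta_\gL$ is
translation bounded, and put $\gL_n=\gL\cap A_n$. We assume that its
autocorrelation (as a vague limit) and its density exist,
\begin{equation}\label{eq:hyp}
   \frac{1}{V_n}\sum_{x,y\in\gL_n}\delta_{x-y}\longrightarrow\gamma_0
   \qquad\text{and}\qquad
   \frac{\card\gL_n}{V_n}\longrightarrow\rho .
\end{equation}
The approximants are positive definite and uniformly translation
bounded, and $\gamma_0$ inherits both properties. Every FLC set with an
autocorrelation is covered. Indeed, such a set is uniformly discrete,
so the second limit follows from the first by testing with a narrow
bump at $0$.

Below, $C$ denotes constants that may depend on $\gL$, $\cA$, the law
of $\gO$ and the test function. For any set $S$, integration of the
bounded function $t\mapsto\delta_\gL(t+B_1)$ over $S+B_1$ gives
$\card(\gL\cap S)\le C\lambda(S+B_1)$. Consequently,
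\begin{equation}\label{eq:count}
   \sup_{u\in\RR^d}\,\sum_{x\in\gL}\one_{A_n}(x+u)\,\le\, CV_n
   \qquad\text{and}\qquad
   \card(\gL\cap\partial^rA_n)\,=\,o(V_n).
\end{equation}
Also, $c_f:=\sup_s\sum_{y\in\gL}\lvert f(s-y)\rvert$ is finite for all
$f\in\Cc$.

Now, let $(\gO_x)_{x\in\gL}$ be independent copies of $\gO$, and consider
\[
   \gX \, = \sum_{x\in\gL}\delta_x*\gO_x
   \qquad\text{and}\qquad
   \gamma_n \, = \, \frac{1}{V_n}\;\gX|_{A_n}*\widetilde{\gX|_{A_n}} .
\]
Put $N_x=\|\gO_x\|$, and let $a_x=\lvert\gO_x\rvert(A_n-x)\le N_x$ be the
mass that the cluster at $x$ places in $A_n$. Integrating the first
bound of \eqref{eq:count} against $\lvert\gO\rvert$, we get
\begin{equation}\label{eq:mass}
   \sum_{x\in\gL}\EE\bigl(a_x\,\psi(N_x)\bigr)
   \,\le\, CV_n\,\EE\bigl(N\psi(N)\bigr)
   \qquad\text{for all measurable $\psi\ge0$.}
\end{equation}
In particular, $\sum_x\EE a_x$ and $\sum_x\EE a_x^2$ are at most $CV_n$.
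By independence, $\gX^+(A_n)=\sum_x a_x$ is thus square integrable, and
$\gX$ is almost surely a locally finite measure.

Fix $f\in\Cc$, with support in $B_r$. Then,
$V_n\gamma_n(f)=\sum_{x,y\in\gL}h_{xy}$, where
\[
   h_{xy} \, = \iint \one_{A_n}(x+u)\,\one_{A_n}(y+v)\,f(x-y+u-v)
   \dd\gO_x(u)\dd\overline{\gO_y}(v).
\]
As $\lvert h_{xy}\rvert\le\|f\|_\infty\,a_xa_y$, the series converges
absolutely, both almost surely and in $L^1$. We split it into
$D_n=\sum_x h_{xx}$ and $U_n=\sum_{x\ne y}h_{xy}$.

\begin{lemma}\label{lem:limits}
  As $n\to\infty$, one has
\[
   \frac{D_n}{V_n}\longrightarrow\rho\,\EE(\gO*\widetilde{\gO})(f)
   \;\text{ in $L^1$}
   \qquad\text{and}\qquad
   \frac{\EE U_n}{V_n}\longrightarrow
   \bigl(m*\widetilde{m}*(\gamma_0-\rho\,\delta_0)\bigr)(f).
\]
\end{lemma}

\begin{proof}
  The $L^1$-distance between $D_n/V_n$ and
  $V_n^{-1}\sum_{x\in\gL_n}(\gO_x*\widetilde{\gO_x})(f)$ is at most
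\[
   \|f\|_\infty\,\EE\iint\frac{1}{V_n}\sum_{x\in\gL}
   \bigl\lvert\one_{A_n}(x+u)\,\one_{A_n}(x+v)-\one_{A_n}(x)\bigr\rvert
   \dd\lvert\gO\rvert(u)\dd\lvert\gO\rvert(v).
\]
  Only points $x\in\partial^{\lvert u\rvert+\lvert v\rvert}A_n$
  contribute. By \eqref{eq:count}, the integrand is uniformly bounded
  and tends to $0$ for all $u,v$. Since $\EE N^2<\infty$, the distance
  tends to $0$ by dominated convergence. The first claim now follows
  from the $L^1$ law of large numbers for the integrable i.i.d.\
  variables $(\gO_x*\widetilde{\gO_x})(f)$.

  Next, independence gives
\[
   \frac{\EE U_n}{V_n} \, = \iint\frac{1}{V_n}\sum_{x\ne y}
   \one_{A_n}(x+u)\,\one_{A_n}(y+v)\,f(x-y+u-v)
   \dd m(u)\dd\overline{m}(v),
\]
  where the integrand is bounded by $Cc_f$. Fix $u,v$ and put
  $R=r+\lvert u\rvert+\lvert v\rvert$. Whenever $f(x-y+u-v)\ne0$, the
  points $x+u$, $y$ and $y+v$ are within distance $R$ of $x$. Replacing
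  the two indicators by $\one_{A_n}(x)\one_{A_n}(y)$ thus changes the
  integrand by at most $c_f\card(\gL\cap\partial^RA_n)/V_n=o(1)$. By
  \eqref{eq:hyp}, the integrand therefore tends to
  $\int f(z+u-v)\dd(\gamma_0-\rho\,\delta_0)(z)$, and dominated
  convergence gives the second claim.
\end{proof}

The next estimate is the key step. Second moments suffice for it
because no term of $U_n$ contains the same cluster twice.

\begin{prop}\label{prop:var}
  One has $\Var U_n\le CV_n$.
\end{prop}

\begin{proof}
  Put $g(z)=\lvert f(z)\rvert+\lvert f(-z)\rvert$ and
  $W_x(s)=\sum_{y\ne x}(g*\lvert\gO_y\rvert)(s-y)$. The summands are
  independent, non-negative and at most $\|g\|_\infty N_y$. Hence,
  $W_x(s)$ has mean at most $c_g\,\EE N$ and variance at most
  $c_g\|g\|_\infty\EE N^2$, so that $\EE W_x(s)^2\le C$ for all $x$ and $s$.

  Deleting the cluster at $x$ changes $U_n$ by
  $\Delta_x=\sum_{y\ne x}(h_{xy}+h_{yx})$. By Cauchy--Schwarz,
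\[
   \lvert\Delta_x\rvert^2 \,\le\,
   \Bigl(\int_{A_n-x}W_x(x+u)\dd\lvert\gO_x\rvert(u)\Bigr)^{2}
   \le\, a_x\int_{A_n-x}W_x(x+u)^2\dd\lvert\gO_x\rvert(u).
\]
  As $W_x$ is independent of $\gO_x$, we get
  $\EE\lvert\Delta_x\rvert^2\le C\,\EE a_x^2$. Lemma~\ref{lem:ES} and
  \eqref{eq:mass} now give $\Var U_n\le C\sum_x\EE a_x^2\le CV_n$.
\end{proof}

\begin{theorem}\label{thm:fixed}
  Let $\gL$ be a point set with translation bounded Dirac comb that
  satisfies \eqref{eq:hyp}, for instance an FLC set with autocorrelation
  $\gamma_0$ relative to $\cA$. Let $\gO$ be a complex random measure
  with $\EE\|\gO\|^2<\infty$, and let $\gamma$ be given by
  \eqref{eq:gamma}.

  Then, $\gamma_n(f)\to\gamma(f)$ in $L^1$ for all $f\in\Cc$, and there
  is a deterministic subsequence of $\cA$ along which, almost surely,
  $\gamma_n\to\gamma$ vaguely. The autocorrelation $\gamma$ is
  translation bounded and positive definite, with diffraction measure
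  \eqref{eq:diff}.
\end{theorem}

\begin{proof}
  The $L^1$-convergence follows from Lemma~\ref{lem:limits} and
  Proposition~\ref{prop:var}. By a diagonal argument, there is a
  subsequence along which, almost surely, $\gamma_n(f)\to\gamma(f)$ and
  $\gamma_n^+(f)\to\gamma^+(f)$ for all $f\in\cD$. As
  $\lvert\gamma_n\rvert\le\gamma_n^+$, Lemma~\ref{lem:vague} applies.
  The last sentence was shown in Section~\ref{sec:prelim}.
\end{proof}

\section{Random point sets: Ergodic approach}
\label{sec:ergodic}

Let $T_t\mu=\delta_t*\mu$. We use Wiener's ergodic theorem \cite{W} in
the following form. If $\varPsi$ is a stationary, ergodic random
measure and $F(\varPsi)$ is integrable, then
\begin{equation}\label{eq:wiener}
   \frac{1}{\lambda(B_R)}\int_{B_R}F(T_{-t}\varPsi)\dd t
   \;\xrightarrow{\,R\to\infty\,}\;\EE F(\varPsi)\qquad\text{(a.s.)}.
\end{equation}

Let $\gP=\sum_j\delta_{X_j}$ be a stationary, ergodic point process,
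not necessarily simple, with density $\rho$ and
$\EE\,\gP(B_1)^2<\infty$. Its autocorrelation $\gamma_0$ is its reduced
second moment measure, which is defined by
\begin{equation}\label{eq:reduced}
   \EE\sum_{j,k}H(X_j,X_k) \, = \iint H(t+z,t)\dd\gamma_0(z)\dd t
\end{equation}
for bounded, measurable $H$ of compact support \cite[Sec.~8.1]{DVJ1}.
It is positive and positive definite, hence translation bounded
\cite[Sec.~4]{BF}. As $\EE\,\gP=\rho\lambda$, the terms with $j=k$
contribute $\rho\,\delta_0$ to $\gamma_0$.

Let $\gO_1,\gO_2,\dots$ be independent copies of $\gO$, also independent
of $\gP$, and put $\gX=\sum_j\delta_{X_j}*\gO_j$. Since
$\EE\,\gX^+=\rho\,(\EE N)\lambda$, this is almost surely a locally finite
measure. Its conditional law given $\gP$ does not depend on the
enumeration of the centres and is covariant under translations, so
$\gX$ is stationary. We define $V_n$ and $\gamma_n$ as before, now with
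$A_n=B_n$.

As in the appendix of \cite{BBM}, we test ergodicity on the
characteristic functional. Lemma~\ref{lem:ES} replaces the cut-off
argument used there.

\begin{prop}\label{prop:erg}
  The cluster process $\gX$ is ergodic.
\end{prop}

\begin{proof}
  For $f\in\Cc$, put $Z(t)=\exp\bigl(i\re\,(f*\gX)(t)\bigr)$ and
  $M_n=V_n^{-1}\int_{B_n}Z(t)\dd t$. Deleting the $j$th cluster changes
  $M_n$ by at most $V_n^{-1}\int_{B_n-X_j}\lvert f*\gO_j\rvert\dd\lambda$.
  Lemma~\ref{lem:ES}, applied conditionally on $\gP$, thus gives
\[
   \EE\bigl\lvert M_n-\EE(M_n\mid\gP)\bigr\rvert^2
   \,\le\,\frac{\rho}{V_n^2}\,\EE\int_{\RR^d}
   \Bigl(\int_{B_n-x}\lvert f*\gO\rvert\dd\lambda\Bigr)^{2}\dd x
   \,\le\,\frac{\rho\,\|f\|_1^2\,\EE N^2}{V_n},
\]
  because the inner integral is at most $\|f\|_1N$, while its integral
  over $x$ is at most $V_n\|f\|_1N$. By covariance,
  $\EE(Z(t)\mid\gP)=G(T_{-t}\gP)$ for a measurable function $G$ with
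  $\lvert G\rvert\le1$. So, \eqref{eq:wiener} for $\gP$ yields
  $\EE(M_n\mid\gP)\to\EE Z(0)$, and hence $M_n\to\EE Z(0)$ in $L^2$.

  Let $I$ be a translation invariant event for $\gX$, with $\PP(I)>0$.
  By stationarity, $\EE(Z(0)\mid I)=\EE(M_n\mid I)$ for all $n$, whence
  $\EE(Z(0)\mid I)=\EE Z(0)$. As $f$ varies, these expectations determine
  the joint law of any $\gX(f_1),\dots,\gX(f_k)$. Conditioning on $I$
  therefore leaves the law of $\gX$ unchanged, which forces $\PP(I)=1$.
\end{proof}

What remains is the classical moment calculation for clusters
\cite[Sec.~6.3]{DVJ1} and an application of the ergodic theorem, in
the spirit of \cite{Gou,LS}.

\begin{theorem}\label{thm:ergodic}
  Let $\gP$ be a stationary, ergodic point process with density $\rho$,
  locally finite second moments and autocorrelation $\gamma_0$. Let
  $\gO$ be a complex random measure with $\EE\|\gO\|^2<\infty$.

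  Then, the cluster process $\gX$ is stationary and ergodic, and its
  reduced second moment measure is the measure $\gamma$ of
  \eqref{eq:gamma}. Almost surely, $\gamma_n\to\gamma$ vaguely, so that
  almost every realisation has the natural autocorrelation $\gamma$ and
  the diffraction measure \eqref{eq:diff}.
\end{theorem}

\begin{proof}
  Stationarity and ergodicity were shown above. Let $f\in\Cc$, let
  $\kappa$ be a bounded probability density of compact support, and put
  $H(s,t)=\kappa(t)f(s-t)$. For fixed $u$ and $v$,
  Eq.~\eqref{eq:reduced} and its diagonal part give
\begin{align*}
   \EE\sum_{j\ne k}H(X_j+u,X_k+v) &\, = \int f(z+u-v)
      \dd(\gamma_0-\rho\,\delta_0)(z), \\
   \EE\sum_{j}H(X_j+u,X_j+v) &\, = \,\rho\, f(u-v).
\end{align*}
  Integrate the first identity against $m\otimes\overline{m}$ and the
  second against $\EE(\gO\otimes\overline{\gO})$. By independence, the
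  sum of the two results is
\begin{equation}\label{eq:moment}
   \EE\iint\kappa(t)\,f(s-t)\dd\gX(s)\dd\overline{\gX}(t)\,=\,\gamma(f).
\end{equation}
  Fubini's theorem applies, since the same calculation for $\gX^+$ and
  $\lvert f\rvert$ has non-negative terms and gives
  $\gamma^+(\lvert f\rvert)<\infty$. This identifies $\gamma$ as the
  reduced second moment measure of $\gX$.

  Now, take $\kappa=\one_{B_1}/\lambda(B_1)$, write $F_f(\gX)$ for the
  double integral in \eqref{eq:moment}, and put $k_R=\kappa*\one_{B_R}$.
  By \eqref{eq:wiener} and Proposition~\ref{prop:erg}, almost surely,
\[
   Y_R(f) := \iint k_R(t)\,f(s-t)\dd\gX(s)\dd\overline{\gX}(t)
   = \int_{B_R}F_f(T_{-w}\gX)\dd w
   = \lambda(B_R)\bigl(\gamma(f)+o(1)\bigr).
\]
  The function $k_R$ takes values in $[0,1]$, equals $1$ on $B_{R-1}$ and
  vanishes outside $B_{R+1}$. Let $f$ be supported in $B_r$, with
  $r\ge1$. For $\lvert s-t\rvert<r$ and $n>r+1$, we have
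\[
   \bigl\lvert\one_{B_n}(s)\,\one_{B_n}(t)-k_n(t)\bigr\rvert
   \,\le\,\one_{B_{n+1}\setminus B_{n-r}}(t)
   \,\le\, k_{n+2}(t)-k_{n-r-1}(t),
\]
  and hence, almost surely,
\[
   \bigl\lvert V_n\gamma_n(f)-Y_n(f)\bigr\rvert
   \,\le\, Y^+_{n+2}(\lvert f\rvert)-Y^+_{n-r-1}(\lvert f\rvert)
   \,=\,o(V_n).
\]
  So, $\gamma_n(f)\to\gamma(f)$ almost surely, and likewise
  $\gamma_n^+(f)\to\gamma^+(f)$. Lemma~\ref{lem:vague} completes the
  proof.
\end{proof}

\begin{remark} \textsc{General random measures}.
  With $\lvert\gX\rvert$ in place of $\gX^+$, the second paragraph of the
  proof applies to any stationary, ergodic random measure $\gX$ with
  $\EE\,\lvert\gX\rvert(B_1)^2<\infty$. It shows that the natural
  autocorrelation almost surely equals the reduced second moment
  measure, as in \cite[Thms.~3 and 5]{BBM}.
\exend\end{remark}

\begin{example} \textsc{Renewal processes}.
  Let $\varrho$ be a probability measure on $(0,\infty)$ with mean $1$
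  that is not concentrated on a lattice $b\ZZ$, so that
  $\widehat{\varrho}(k)\ne1$ for $k\ne0$. It is classical that the
  corresponding stationary renewal process is ergodic, with the locally
  finite reduced second moment measure
  $\gamma_0=\delta_0+\sum_{j\ge1}(\varrho^{*j}+\widetilde{\varrho}^{\,*j})$;
  see \cite[Ex.~8.2(b)]{DVJ1} and \cite[Secs.~13.3 and 13.4]{DVJ2}. By
  Theorem~\ref{thm:ergodic} with $\gO=\delta_0$, its diffraction is
  almost surely $\widehat{\gamma_0}$. We claim that
\[
   \widehat{\gamma_0}\,=\,\delta_0+
   \frac{1-\lvert\widehat{\varrho}\,\rvert^2}
        {\lvert1-\widehat{\varrho}\,\rvert^2}\,\lambda .
\]
  Following Feller and Orey \cite{FO}, multiply the $j$th term of
  $\gamma_0$ by $s^j$, with $0<s<1$. As $s\nearrow1$, the resulting finite
  measures tend to $\gamma_0$ as tempered distributions. Their transforms
  $(1-s^2\lvert\widehat{\varrho}\,\rvert^2)/
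  \lvert1-s\widehat{\varrho}\,\rvert^2$ converge locally uniformly on
  $\RR\setminus\{0\}$, which proves the claim there. The density is
  integrable near $0$ because $\widehat{\gamma_0}$ is locally finite.
  Finally, the elementary renewal theorem, $\gamma_0([-x,x])\sim2x$, gives
\[
   \widehat{\gamma_0}(\{0\})
   \,=\lim_{R\to\infty}\int e^{-\pi R^2k^2}\dd\widehat{\gamma_0}(k)
   \,=\lim_{R\to\infty}\frac{1}{R}\int e^{-\pi x^2/R^2}\dd\gamma_0(x)
   \,=\,1 .
\]
  This recovers \cite[Thm.~1]{BBM}, without the moment of order
  $1+\varepsilon$ assumed there.
\exend\end{example}

\section{Outlook}

The variance bound for a fixed set uses its geometry only through
translation boundedness, and not through its difference set. It would
be interesting to see how far the argument extends to weakly dependent
clusters, where concentration inequalities for Gibbs fields \cite{K2}
might take the place of Lemma~\ref{lem:ES}. The mean would then require
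more information on the centres than their autocorrelation.

\section*{Appendix:\ Convergence along the full averaging sequence}

We return to the setting of Section~\ref{sec:fixed}, and adapt the
truncation and interpolation steps of Etemadi's proof of the strong law
of large numbers \cite{Ete}.

\begin{prop}
  In Theorem~$\ref{thm:fixed}$, almost surely, $\gamma_n\to\gamma$ vaguely
  along the entire sequence $\cA$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:vague}, it suffices to show that
  $\gamma_n(f)\to\gamma(f)$ almost surely, for a fixed $f\in\Cc$ with
  $\|f\|_\infty\le1$. Fix $\alpha>1$ and partition $\NN$ into the finite
  blocks $\{n\mid\alpha^j\le V_n<\alpha^{j+1}\}$ with $j\in\ZZ$. Let $J$
  consist of the first and the last index of each non-empty block.
  Comparison with geometric series gives, for all $b>0$,
\begin{equation}\label{eq:geom}
   \sum_{n\in J,\;V_n\ge b^2}\frac{1}{V_n}\,\le\,\frac{C_\alpha}{b^2}
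   \qquad\text{and}\qquad
   \sum_{n\in J,\;V_n<b^2}\sqrt{V_n}\,\le\, C_\alpha\, b .
\end{equation}

  We first prove convergence along $J$. By Proposition~\ref{prop:var},
  $\sum_{n\in J}\Var(U_n/V_n)<\infty$. Write $D_n=D_n'+D_n''$, where $D_n'$
  collects the terms $h_{xx}$ with $N_x^2\le V_n$. Since
  $\lvert h_{xx}\rvert\le a_x^2$, independence, subadditivity of the
  square root and \eqref{eq:mass} give
\begin{align*}
   \Var\frac{D_n'}{V_n}
   &\,\le\,\frac{1}{V_n^2}\sum_x\EE\bigl(a_xN_x^3\,;\,N_x^2\le V_n\bigr)
   \,\le\,\frac{C}{V_n}\,\EE\bigl(N^4\,;\,N^2\le V_n\bigr), \\
   \EE\,\Bigl\lvert\frac{D_n''}{V_n}\Bigr\rvert^{1/2}
   &\,\le\,\frac{1}{\sqrt{V_n}}\sum_x\EE\bigl(a_x\,;\,N_x^2>V_n\bigr)
   \,\le\, C\sqrt{V_n}\;\EE\bigl(N\,;\,N^2>V_n\bigr).
\end{align*}
  By \eqref{eq:geom} with $b=N$, each right hand side has sum at most
  $CC_\alpha\,\EE N^2$ over $J$. Hence,
  $\gamma_n(f)-\EE(U_n+D_n')/V_n\to0$ almost surely along $J$. The
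  constants subtracted here must tend to $\gamma(f)$, because
  $\gamma_n(f)\to\gamma(f)$ in $L^1$. So, almost surely along $J$, we
  have $\gamma_n(f)\to\gamma(f)$, and likewise
  $\gamma_n^+(\lvert f\rvert)\to\gamma^+(\lvert f\rvert)$.

  For general $n$, let $p\le n\le q$ be the ends of its block, so that
  $V_q\le\alpha V_p$. As $A_p\subset A_n\subset A_q$,
\[
   \bigl\lvert V_n\gamma_n(f)-V_p\gamma_p(f)\bigr\rvert
   \,\le\, V_q\,\gamma_q^+(\lvert f\rvert)-V_p\,\gamma_p^+(\lvert f\rvert).
\]
  Dividing by $V_n$, we almost surely obtain
\[
   \limsup_{n\to\infty}\,\lvert\gamma_n(f)-\gamma(f)\rvert
   \,\le\,(\alpha-1)\bigl(\gamma^+(\lvert f\rvert)+\lvert\gamma(f)\rvert\bigr).
\]
  The claim follows by letting $\alpha\searrow1$ along a sequence.
\end{proof}

\end{document}
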